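\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{im}}

\title{Sharpness of the Connectivity Bound for Hypergraph Matching Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The hypergraph matching complex $M^r_n$ is the simplicial complex of families of pairwise disjoint $r$-subsets of an $n$-set. Athanasiadis \cite{Ath} proved that it is $(\nu-1)$-connected, where $\nu=\lfloor (n-r)/(r+1)\rfloor$, and conjectured that this bound is sharp. This paper decides the conjecture for every $r\geq 2$: the bound is sharp for all $n>r$ if and only if $r+1$ is a prime power. When $r+1$ is a power of $p$, the homology in degree $\nu$ is nonzero modulo $p$. For every other $r$, the complex is $\nu$-connected along an explicit arithmetic progression of values of $n$. Both statements are proved by passing to the modular representation theory of $SL_2$.
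\end{abstract}

\section{Introduction}

This paper concerns the connectivity of hypergraph matching complexes. A matching in the complete $r$-uniform hypergraph on $[n]=\{1,\dots,n\}$ is a family of pairwise disjoint $r$-subsets of $[n]$. The matchings are the faces of a simplicial complex $M^r_n$. These complexes appear in the study of Quillen complexes of symmetric groups \cite{Bouc, SW2}. Their homology is also the multilinear part of the Koszul homology which governs the syzygies of Veronese embeddings \cite{RR, BCR}.

For graphs, that is for $r=2$, the connectivity is known. A lower bound was found by Bouc \cite{Bouc} and by Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{BLVZ}. Its sharpness was established by Bouc and by Shareshian and Wachs \cite{SW}. The difficulty is that for large $n$ the first nonzero homology group is a finite $3$-group, so it cannot be seen with rational coefficients.

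For general $r$, Athanasiadis \cite{Ath} improved the bound of \cite{BLVZ} by showing that $M^r_n$ is $(\nu-1)$-connected, where
\begin{equation}\label{nu}
\nu=\nu(n,r)=\left\lfloor \frac{n-r}{r+1}\right\rfloor .
\end{equation}
He conjectured in the same paper that his bounds are sharp. For matching complexes, this says that $\tilde H_\nu(M^r_n;\Z)\neq 0$. The closest later work is that of Bruns, Conca and R\"omer \cite{BCR}. They obtained the homological form of \eqref{nu} by commutative algebra, and improved it in the extreme degree over fields of characteristic zero or greater than $r+1$. The conjecture therefore depends on torsion at the primes $p\leq r+1$. To my knowledge, it has not been decided for any $r\geq 3$.

The main result, Theorem \ref{main}, is that the conjecture holds for a given $r$ exactly when $r+1$ is a prime power. Thus \eqref{nu} gives the exact connectivity for $r=2,3,4,6,7,8,10,\dots$, while the conjecture fails for $r=5,9,11,13,14,\dots$. The two directions are Theorems \ref{nonvanishing} and \ref{vanishing}. Together they show that the prime $3$ occurs for graphs because $3=r+1$.

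Both proofs tensor a chain complex with $V^{\otimes n}$, where $V$ is two-dimensional, and compare the result with a Steinberg module of $SL_2$. The idea of treating a Steinberg module as negligible is borrowed from the construction of the higher Verlinde categories by Benson, Etingof and Ostrik \cite{BEO}, although no result about those categories is needed.

When $r+1$ is not a prime power, the exact connectivity is not determined here. This is discussed in Section \ref{questions}.

\section{Definitions and Setup}

Throughout, $r\geq 2$ and $q=r+1$. The main theorem is the following.

\begin{theorem}\label{main}
Let $\nu$ be as in Equation \eqref{nu}.
\begin{enumerate}
\item If $r+1$ is a prime power, then $\tilde H_\nu(M^r_n;\Z)\neq 0$ for every $n>r$.
\item If $r+1$ is not a prime power, then $M^r_n$ is $\nu$-connected whenever
\begin{equation*}
n=(r+1)k+r-1 \quad\text{and}\quad k\geq 2r(r+2).
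\end{equation*}
\end{enumerate}
\end{theorem}

\begin{example}
Take $r=5$ and $k=70$. Then $n=424$ and $\nu=69$. The conjecture predicts that $M^5_{424}$ has nonzero homology in degree $69$, but the complex is $69$-connected.
\end{example}

Theorem \ref{main} follows from two statements about a field $\F$ of characteristic $p>0$.

\begin{theorem}\label{nonvanishing}
If $q$ is a power of $p$, then $\tilde H_\nu(M^r_n;\F)\neq 0$ for every $n>r$.
\end{theorem}

\begin{theorem}\label{vanishing}
If $r\geq 3$, $q$ is not a power of $p$, and $k\geq 2r(r+2)$, then
\begin{equation*}
\tilde H_{k-1}(M^r_{qk+r-1};\F)=0 .
\end{equation*}
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}:]
By the bound of Athanasiadis, $M^r_n$ has no reduced homology below degree $\nu$. Hence $\tilde H_\nu(M^r_n;\F)=\tilde H_\nu(M^r_n;\Z)\otimes\F$, and Part 1 follows from Theorem \ref{nonvanishing}. In Part 2, $r\geq 5$ and $\nu=k-1$. By Theorem \ref{vanishing}, the finitely generated group $\tilde H_\nu(M^r_n;\Z)$ vanishes modulo every prime, so it is zero. Since $\nu\geq 2$, the Hurewicz theorem completes the proof.
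\end{proof}

\begin{rmk}
The same argument shows that if $q\geq 4$ is a power of $p$ and $k\geq 2r(r+2)$, then $\tilde H_{k-1}(M^r_{qk+r-1};\Z)$ is a nontrivial finite $p$-group.
\end{rmk}

Extending scalars does not affect either theorem, so assume from now on that $\F$ is algebraically closed.

\begin{notation}
Complexes are graded homologically, and $X[i]$ is $X$ with its degrees raised by $i$. A group written as a subscript denotes coinvariants. Let $C$ be the augmented oriented chain complex of $M^r_n$ over $\F$, indexed so that $C_j$ is spanned by the matchings with $j$ sets. Thus
\begin{equation*}
H_k(C)=\tilde H_{k-1}(M^r_n;\F).
\end{equation*}
\end{notation}

An ordered version of $C$ will also be needed. Let $O_j$ have as a basis the sequences $(I_1,\dots,I_j)$ of pairwise disjoint $r$-subsets of $[n]$, and let $\partial$ be the alternating sum of the deletions of one entry. There is an $\Sy_n$-equivariant chain map $O\to C$. Every total order on the $r$-subsets gives a chain map $C\to O$ which is a section of it, by listing each face in increasing order. This section need not be equivariant.

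Let $G=SL_2(\F)$, let $V$ be its natural module with basis $x,y$, and let $S^m=\operatorname{Sym}^m V$, with $S^m=0$ for $m<0$. For $l,m\geq 0$ there is an exact sequence of $G$-modules
\begin{equation}\label{CG}
0\to S^{l-1}\otimes S^{m-1}\to S^l\otimes S^m\to S^{l+m}\to 0,
\end{equation}
whose first map is multiplication by $x\otimes y-y\otimes x$.

\begin{defn}\label{Edef}
Let $E(n)$ be the complex $(O\otimes V^{\otimes n})_{\Sy_n}$. Explicitly,
\begin{equation*}
E(n)_j=(S^r)^{\otimes j}\otimes S^{n-rj},
\end{equation*}
and the differential is the alternating sum of the maps which multiply one of the first $j$ factors into the last.
\end{defn}

Section \ref{sectnonvanishing} gives heuristics and proves Theorem \ref{nonvanishing}. The rest of the paper proves Theorem \ref{vanishing}. Section \ref{sectrelations} shows that the simple quotients of the homology group in question can be detected with a two-dimensional space $V$. Section \ref{sectbackground} collects background results, Section \ref{sectlevel} proves the main estimate on $E(n)$, and Section \ref{sectvanishing} puts the pieces together.

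\section{Heuristics and the Nonvanishing Theorem}\label{sectnonvanishing}

First, here is an informal reason for the prime powers; it is not used in the proofs. The homology of $E(n)$ lies in degrees close to $n/r$, and it involves duals of symmetric powers of degree up to about $n/r$. Let $Q>r$ be a power of $p$. If tensor multiples of $S^{Q-1}$ are regarded as zero, then \eqref{CG} shows that $(S^m)^*$ behaves like a module in degree about $-m/Q$. The homology of $E(n)$ should then begin no earlier than about degree
\begin{equation*}
\frac{n}{r}\left(1-\frac1Q\right).
\end{equation*}
This equals $n/(r+1)$ when $Q=r+1$, and it is larger for every $Q>r+1$.

For the rest of this section, assume that $q$ is a power of $p$. Setting $x=t$ and $y=1$ identifies $S^{l_1}\otimes\dots\otimes S^{l_s}$ with the polynomials in $t_1,\dots,t_s$ of degree at most $l_i$ in $t_i$. Grade this space by total degree. The maps in \eqref{CG} become multiplication by $t_1-t_2$ and the substitution $t_1=t_2$. Define operators $D_i$ by
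\begin{equation*}
f(t_1+h,\dots,t_s+h)=\sum_i (D_if)\,h^i .
\end{equation*}
They commute with multiplication by differences of variables, and with setting variables equal. Let
\begin{equation*}
\delta=q/p \quad\text{and}\quad d=D_\delta .
\end{equation*}

\begin{lemma}\label{free}
The operator $d$ satisfies $d^p=0$. If some $l_i$ equals $r$, then $S^{l_1}\otimes\dots\otimes S^{l_s}$ is free over $\F[d]/(d^p)$.
\end{lemma}
\begin{proof}[\bf Proof:]
The operators $D_0,\dots,D_{q-1}$ give an action of the Hopf algebra $\Lambda$ dual to $\F[h]/(h^q)$, compatibly with tensor products. As an algebra,
\begin{equation*}
\Lambda=\F[D_1,D_p,\dots,D_\delta]/(D_1^p,D_p^p,\dots,D_\delta^p),
\end{equation*}
so $\Lambda$ is free over $\F[d]/(d^p)$. Since $D_it^{q-1}=(-1)^it^{q-1-i}$ for $i<q$, the module $S^r=S^{q-1}$ is free over $\Lambda$. Finally, the tensor product of a free module with any module over a finite-dimensional Hopf algebra is free.
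\end{proof}

For a module $X$ over $\F[d]/(d^p)$, form the doubly infinite complex with all terms equal to $X$ and with maps alternately $d$ and $d^{p-1}$. Its homology groups, the Margolis homology of $X$, are
\begin{equation*}
H^+(X)=\ker d/\im d^{p-1} \quad\text{and}\quad H^-(X)=\ker d^{p-1}/\im d .
\end{equation*}
They vanish if $X$ is free. A short exact sequence $0\to X'\to X\to X''\to 0$ of graded modules gives a long exact sequence with connecting maps
\begin{equation}\label{connecting}
H^+(X'')_j\to H^-(X')_{j-\delta},\qquad H^-(X'')_j\to H^+(X')_{j-(p-1)\delta}.
\end{equation}

\begin{lemma}\label{mu}
Let $m$ be even and let $N=(q-2)m$. The multiplication map
\begin{equation*}
\mu:V^{\otimes N}\to (S^{q-2})^{\otimes m}
\end{equation*}
induces a nonzero map on $H^+$.
\end{lemma}
\begin{proof}[\bf Proof:]
It will be shown that in degree $N/2$ the target is nonzero and the map is onto.

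\medskip\noindent\textbf{Step 1.} Let $X$ be a tensor product of symmetric powers. Taking the coefficient of $t^{q-1}$ gives an exact sequence
\begin{equation*}
0\to S^{q-2}\otimes X\to S^{q-1}\otimes X\to X\to 0,
\end{equation*}
in which the surjection lowers degrees by $q-1$. The middle term is free, so the connecting maps are isomorphisms. Applying \eqref{connecting} twice, and using $2(q-1)-p\delta=q-2$,
\begin{equation*}
H^+(X)_j\cong H^+\big((S^{q-2})^{\otimes 2}\otimes X\big)_{j+q-2}.
\end{equation*}
Starting from $X=\F$, this shows that $H^+((S^{q-2})^{\otimes m})_{N/2}\neq 0$.

\medskip\noindent\textbf{Step 2.} If $l_1+\dots+l_s=2c$ with $c$ an integer, then
\begin{equation}\label{middle}
H^-(S^{l_1}\otimes\dots\otimes S^{l_s})_{c-\delta}=0 .
\end{equation}
To see this, first let $s=1$ and put $j=c-\delta$. There is nothing to prove if $j<0$. By Lucas's theorem, $d\,t^i=\lfloor i/\delta\rfloor t^{i-\delta}$ for all $i$. If $\lfloor j/\delta\rfloor\equiv -1 \pmod p$, then $d^{p-1}t^j\neq 0$. Otherwise $t^j$ is a nonzero multiple of $d\,t^c$, and $t^c\in S^{2c}$. In both cases \eqref{middle} holds.

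For $s>1$, merge two factors by \eqref{CG}. The quotient has fewer factors. The kernel is a tensor product with exponent sum $2c-2$, with its degrees raised by one. Thus \eqref{middle} follows by induction on $s+c$.

\medskip\noindent\textbf{Step 3.} The map $\mu$ is a composite of surjections, each of which merges two factors. By Step 2, each of their kernels has $H^-=0$ in degree $N/2-\delta$. By \eqref{connecting}, each of them is onto on $H^+$ in degree $N/2$, as required.
\end{proof}

For a bounded complex $X$ of $\F[d]/(d^p)$-modules, apply the periodic construction to every term, and let $\hat H(X)$ be the homology of the resulting total complex. The double complex has finitely many columns. Hence $\hat H(X)=0$ if $X$ is exact, and also if all its terms are free. Short exact sequences give long exact sequences, and null-homotopic maps induce zero.

Now choose disjoint $q$-subsets $B_1,\dots,B_k$ of $[n]$, and distinct points $a_i,b_i,c_i\in B_i$. The difference of the two vertices $B_i\setminus\{b_i\}$ and $B_i\setminus\{a_i\}$ is a cycle $z_i\in C_1$. Call
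\begin{equation*}
z=z_1\wedge\dots\wedge z_k\in C_k
\end{equation*}
a \emph{product cycle}.

\begin{lemma}\label{productcycle}
If $qk\leq n\leq qk+q-2$, then $z$ is not a boundary.
\end{lemma}
\begin{proof}[\bf Proof:]
Suppose that it is. It remains a boundary when points are added. Its product with a further cycle $z_{k+1}$ on $q$ new points is also a boundary. So assume that $n=qk+q-2$ and that $k$ is odd.

Order the $r$-sets so that subsets of $B_i$ precede subsets of $B_{i+1}$, and use the section $C\to O$ to regard $z$ as a boundary $\partial w$ in $O$. Let $O'\subseteq O$ be spanned by the sequences which consist of at most one subset of each $B_i$, in increasing order of $i$, and of no other sets. This subcomplex contains $z$. It is stable under the Young subgroup $\Gamma=\Sy_q^k\times\Sy_{q-2}$, and
\begin{equation*}
E':=(O'\otimes V^{\otimes n})_\Gamma=(S^r\otimes S^1\to S^q)^{\otimes k}\otimes S^{q-2}.
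\end{equation*}

The natural map $E'\to E(n)$ is an isomorphism on $\hat H$. Indeed, by Lemma \ref{free}, both complexes are free in positive degrees. In degree zero the map is the multiplication $(S^q)^{\otimes k}\otimes S^{q-2}\to S^n$. This is a composite of surjections, each of which merges a factor $S^q$ with another factor. By \eqref{CG} each kernel has a factor $S^{q-1}$, so it is free.

Again by \eqref{CG}, the only homology of $E'$ is $W=(S^{q-2})^{\otimes(k+1)}$, in the top degree $k$. It follows that
\begin{equation}\label{Wiso}
W[k]\to E'\to E(n)
\end{equation}
is an isomorphism on $\hat H$.

View $V^{\otimes n}$ as the multilinear polynomials in $t_1,\dots,t_n$. Let $N=(q-2)(k+1)$, and view $V^{\otimes N}$ as the multilinear polynomials in the variables other than the $t_{a_i}$ and $t_{c_i}$. For $g\in V^{\otimes N}$, set
\begin{equation*}
\iota(g)=g\prod_{i=1}^k (t_{a_i}-t_{c_i}).
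\end{equation*}
The map $\iota$ commutes with $d$. Compute $z\otimes\iota(g)\in E'_k$ one block at a time. The vertex $B_i\setminus\{b_i\}$ sets $t_{a_i}=t_{c_i}$, and contributes zero. The vertex $B_i\setminus\{a_i\}$ sets all variables of the block other than $t_{a_i}$ equal to one variable $t$. With its sign, it contributes the factor $t-t_{a_i}$. Therefore $z\otimes\iota(g)$ is the element $\mu(g)$ of $W$.

By Lemma \ref{mu} and \eqref{Wiso}, the chain map $V^{\otimes N}[k]\to E(n)$ given by $g\mapsto z\otimes\iota(g)$ is nonzero on $\hat H$. But $g\mapsto w\otimes\iota(g)$ is a null-homotopy of it, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nonvanishing}:]
Note that $\nu=k-1$ exactly when $qk-1\leq n\leq qk+q-2$. By Lemma \ref{productcycle}, only the case $n=qk-1$ with $k\geq 2$ remains. Write $M(X)$ for the matching complex on a set $X$. The long exact sequence of the pair $(M^r_n,M^r_{n-1})$ contains
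\begin{equation*}
\tilde H_{k-1}(M^r_n)\to\bigoplus_{I}\tilde H_{k-2}\big(M([n]\setminus I)\big)\to\tilde H_{k-2}(M^r_{n-1}).
\end{equation*}
Here $I$ runs over the $r$-sets containing $n$, and the second map is induced by the inclusions. It suffices to show that this map is not injective.

Take a product cycle $z'$ on $k-2$ blocks in $[n-1]$. This leaves $2r\geq r+2$ points. Among them choose an $(r-1)$-set $J$ and three more points $a,b,c$. Let $z_{ab}$ be the difference of the vertices $J\cup\{a\}$ and $J\cup\{b\}$, and define $z_{bc}$ and $z_{ca}$ similarly. The product cycles
\begin{equation*}
z'\wedge z_{ab},\qquad z'\wedge z_{bc},\qquad z'\wedge z_{ca}
\end{equation*}
live on three different subsets of $[n-1]$, each of size $q(k-1)=n-r$. By Lemma \ref{productcycle}, they give nonzero classes in three different summands. Their sum is the zero chain of $M^r_{n-1}$, completing the proof.
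\end{proof}

\section{Generators and Relations for the Bottom Homology}\label{sectrelations}

In this section $p$ is arbitrary, $k\geq 1$ and $n=qk+r-1$.

Let $R=\F[x_1,\dots,x_n]$, and let $K$ be the Koszul complex on the monomials of degree $r$. It has exterior generators $e_u$ of internal degree $r$, with $\partial e_u=u$; extend the notation $e_u$ linearly to $u\in R_r$. The part of $K$ of multidegree $(1,\dots,1)$ is $C$. Let $Z_j$ be the module of cycles in $K_j$. The space $(Z_1)_q$ is spanned by the elements
\begin{equation*}
z(u;a,b)=x_be_{ux_a}-x_ae_{ux_b},
\end{equation*}
where $u$ is a monomial of degree $r-1$.

The next lemma comes from the work of Bruns, Conca and R\"omer \cite{BCR} on Koszul cycles. A proof is included for completeness.

\begin{lemma}\label{generators}
The groups $H_j(C)$ vanish for $j<k$. The group $H_k(C)$ is spanned by the classes
\begin{equation}\label{generator}
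u_0\,z(u_1;a_1,b_1)\wedge\dots\wedge z(u_k;a_k,b_k)
\end{equation}
of multidegree $(1,\dots,1)$, where $u_0,\dots,u_k$ are monomials of degree $r-1$.
\end{lemma}
\begin{proof}[\bf Proof:]
First, the Castelnuovo--Mumford regularity of $Z_j$ is at most $qj$. This is clear for $j=0$. Suppose it holds for $j$. Since $R_r$ annihilates Koszul homology, $H_j(K)$ vanishes in degrees at least $qj+r$. So the module $\partial K_{j+1}$ has regularity at most $qj+r$. The sequence $0\to Z_{j+1}\to K_{j+1}\to\partial K_{j+1}\to 0$ now gives the bound for $j+1$. The first assertion of the lemma has been proved along the way.

Next it is shown by induction on $j\geq 1$ that
\begin{equation}\label{products}
(Z_j)_{qj}=\big((Z_1)_q\big)^{\wedge j}+R_1(Z_j)_{qj-1}.
\end{equation}
The case $j=1$ is trivial. For $j>1$, let $Z'=(Z_{j-1})_{q(j-1)}$, and let $\phi:R\otimes Z'\to Z_{j-1}$ be multiplication. By the regularity bound, the image of $\phi$ is the truncation $(Z_{j-1})_{\geq q(j-1)}$, which has a linear resolution. So $\ker\phi$ is generated in degree $q(j-1)+1<qj$.

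Let $f\in(Z_j)_{qj}$ and write $f=\sum x_if_i$. Choose $g_i\in R_r\otimes Z'$ with $\phi(g_i)=\partial f_i$. Then $\sum x_ig_i\in\ker\phi$. After changing the $g_i$ by elements of $\ker\phi$, it may be assumed that $\sum x_ig_i=0$. Let $\hat g_i$ be the image of $g_i$ under $u\otimes z\mapsto e_u\wedge z$. Each $f_i-\hat g_i$ is a cycle, and $\sum x_i\hat g_i\in(Z_1)_q\wedge Z'$. Together with the induction hypothesis, this gives \eqref{products}.

Finally, $(Z_k)_n=R_{r-1}(Z_k)_{qk}$, and $R_r(Z_k)_{qk-1}$ consists of boundaries. So the second assertion follows from \eqref{products}.
\end{proof}

Let $\alpha=\sum_{\sigma\in\Sy_3}\operatorname{sgn}(\sigma)\sigma\in\F\Sy_n$ be the antisymmetrizer on three letters.

\begin{lemma}\label{tworow}
Let $U$ be a simple quotient of the $\Sy_n$-module $H_k(C)$. Then $U$ contains a nonzero vector fixed by $\Sy_{r-1}$, and $\alpha U=0$.
\end{lemma}
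\begin{proof}[\bf Proof:]
The classes \eqref{generator} form one $\Sy_n$-orbit, so each of them has nonzero image in $U$. Taking $u_0=x_1\cdots x_{r-1}$ gives the fixed vector. Since $\alpha$ kills the trivial module, assume that $U$ is nontrivial.

\medskip\noindent\textbf{Step 1.} Suppose that a vector $v\in U$ is given together with a division of the $n$ positions into ordered pairs and singles, with at least one of each. Write the translates $\sigma v$ as values of a function of the labels placed in these positions. Only the positions whose labels vary are displayed, with pairs to the left of a bar. Call $v$ \emph{admissible} if $v\neq 0$ and, for all choices of pairs and singles,
\begin{gather}
v(ab)=-v(ba),\qquad v(ab,cd)=v(cd,ab),\label{pairs}\\
v(ab\mid c)+v(bc\mid a)+v(ca\mid b)=0.\label{plucker}
\end{gather}

The image of \eqref{generator} is admissible, with pairs $(a_i,b_i)$. Indeed, direct expansion gives
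\begin{gather*}
u'z(u;a,b)+u\,z(u';a,b)=\partial\big(e_{u'x_b}\wedge e_{ux_a}-e_{u'x_a}\wedge e_{ux_b}\big),\\
z(u''x_c;a,b)+z(u''x_a;b,c)+z(u''x_b;c,a)=0,
\end{gather*}
for monomials $u,u'$ of degree $r-1$ and $u''$ of degree $r-2$. By the first identity, exchanging $u_0$ with any $u_i$ changes the sign of the class, and hence so does exchanging any two of $u_0,\dots,u_k$. Since the factors of the wedge product anticommute, \eqref{pairs} follows. The second identity is \eqref{plucker} for the pair $(a_i,b_i)$ and a variable of $u_i$. Permuting the $u_j$ gives \eqref{plucker} for every single.

\medskip\noindent\textbf{Step 2.} Choose an admissible $v$ with as few pairs as possible. Then \eqref{plucker} also holds when the third position belongs to another pair. To prove this, fix two pairs and put
\begin{equation*}
w=v(ab,cd)+v(bc,ad)+v(ca,bd).
\end{equation*}
It must be shown that $w=0$. By \eqref{pairs}, every transposition of $a,b,c,d$ multiplies $w$ by $-1$. If $e$ is the label of a single, then \eqref{plucker} for the second pair gives
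\begin{equation*}
v(ab,cd\mid e)=v(ab,ed\mid c)+v(ab,ce\mid d).
\end{equation*}
Sum this cyclically over $a,b,c$. The first term on the right sums to zero, so $w$ is fixed by the transposition of $d$ and $e$.

Thus $\F w$ is stable under the symmetric group on $a,b,c,d$ and the labels of all the singles. All transpositions in this group are conjugate, so it fixes $w$. Suppose that $w\neq 0$. If there is no other pair, then $w$ is fixed by $\Sy_n$, which is impossible because $U$ is simple and nontrivial. Otherwise declare $a,b,c,d$ to be singles. The vector $w$ inherits \eqref{pairs} and \eqref{plucker} for the other pairs and the old singles, and satisfies \eqref{plucker} for the new singles by symmetry. So $w$ is admissible with fewer pairs, a contradiction.

\medskip\noindent\textbf{Step 3.} Fix one pair of $v$. By Step 2, \eqref{plucker} holds for this pair and any other position, so all other positions may be written to the right of the bar. Repeated use of \eqref{plucker} gives
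\begin{align*}
v(ab\mid c,d)&=v(db\mid c,a)+v(ad\mid c,b)\\
&=v(cb\mid d,a)+v(dc\mid b,a)+v(cd\mid a,b)+v(ac\mid d,b).
\end{align*}
The first and last terms add up to $v(ab\mid d,c)$. Therefore
\begin{equation}\label{exchange}
v(ab\mid c,d)-v(ab\mid d,c)=v(cd\mid a,b)-v(cd\mid b,a).
\end{equation}

Now antisymmetrize $v$ over any three positions. If two of them form the fixed pair, the result is zero by \eqref{plucker}. If exactly one is in the pair, the result is, up to sign, the cyclic sum of \eqref{exchange} over $a,c,d$. If none is in the pair, it is the cyclic sum of \eqref{exchange} over $c,d$ and the third label. In the last two cases, each term on the right of \eqref{exchange} sums to zero by \eqref{plucker}. Hence $\alpha\sigma v=0$ for every $\sigma\in\Sy_n$. Since $v$ generates $U$, this proves that $\alpha U=0$.
\end{proof}

\section{Results on $SL_2$ and Other Preliminaries}\label{sectbackground}

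This section states the published results needed for Theorem \ref{vanishing}. All $G$-modules are rational. A finite-dimensional $G$-module is \emph{good} if it has a filtration whose quotients are symmetric powers $S^m$. Write $L(m)$ for the simple module of highest weight $m$, $\Delta^m$ for the dual of $S^m$, and $X^{(1)}$ for the Frobenius twist of $X$. The following facts can be found in Chapters II.2--II.4 and II.E of Jantzen \cite{Jan}.

\begin{theorem}\label{sl2}
\leavevmode
\begin{enumerate}
\item Tensor products of good modules are good. If $Y$ is good, then $H^i(G;Y)=0$ for $i>0$.
\item $L(m)$ is a quotient of $\Delta^m$, and all weights of the kernel are less than $m$.
\item $L(m_0+pm_1)\cong S^{m_0}\otimes L(m_1)^{(1)}$ for $0\leq m_0<p$.
\item The Steinberg module $S^{p^s-1}$ is simple and self-dual. It is isomorphic to a direct summand of $V^{\otimes(p^s-1)}$ which contains the highest weight vector.
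\end{enumerate}
\end{theorem}

The next theorem is the case $\dim V=2$ of the characteristic-free Schur--Weyl duality of De Concini and Procesi \cite{DP}.

\begin{theorem}\label{schurweyl}
The map $\F\Sy_n\to\operatorname{End}_G(V^{\otimes n})$ is surjective. For $n\geq 3$, its kernel is the two-sided ideal generated by $\alpha$.
\end{theorem}

The last ingredient is the stability theorem of Nakaoka \cite{Nak}.

\begin{theorem}\label{nakaoka}
The map $H_i(\Sy_{m-1};\F)\to H_i(\Sy_m;\F)$ is always injective, and it is bijective if $m>2i$.
\end{theorem}

It will be used in the following form. Let $A_{m,i}=H_i(\Sy_m;V^{\otimes m})$, let $A_m=\bigoplus_iA_{m,i}$, and let $A=\bigoplus_mA_m$. The inclusions $\Sy_l\times\Sy_m\subseteq\Sy_{l+m}$ make $A$ an algebra on which $G$ acts. Its part with $i=0$ is $S=\F[x,y]$. All weights of $A_m$ are at most $m$.

\begin{lemma}\label{Afree}
The $S$-module $A$ has an increasing $G$-stable filtration with quotients $S\otimes N_m$, where $N_m=A_m/VA_{m-1}$. The space $N_m$ lies in homological degrees $i\geq m/2$.
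\end{lemma}
\begin{proof}[\bf Proof:]
As an $\Sy_m$-module, $V^{\otimes m}$ is the sum of the permutation modules on the cosets of $\Sy_b\times\Sy_{m-b}$, for $0\leq b\leq m$. By Shapiro's lemma and the K\"unneth formula, $A$ is the tensor square of $\bigoplus_mH_*(\Sy_m;\F)$. The elements $x$ and $y$ act by the stabilization maps on the two factors. By Theorem \ref{nakaoka}, each factor is a free module over a polynomial ring in one variable, with generators satisfying $m\leq 2i$. So $A$ is free over $S$, with generators satisfying the same inequality. Filter it by the submodules $S(A_0+\dots+A_m)$.
\end{proof}

\section{Bounding the Level}\label{sectlevel}

From now on, assume that $r\geq 3$ and that $q$ is not a power of $p$. Let $s$ be determined by $p^s<q<p^{s+1}$, and set
\begin{equation*}
Q=p^{s+1},\qquad \St=S^{p^s-1},\qquad \gamma=\frac1r\left(1-\frac1Q\right).
\end{equation*}
The assumption on $q$ enters through the two inequalities
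\begin{equation}\label{twoineqs}
p^s-1\leq r-1 \quad\text{and}\quad Q\geq r+2 .
\end{equation}

The following notion is a variant of good filtration dimension, which was computed for Weyl modules of $GL_2$ by Parker \cite{Par}.

\begin{defn}
The level $\ell(X)$ of a bounded complex $X$ of $G$-modules is the infimum of the integers $i$ such that the hypercohomology group
\begin{equation*}
\mathbb{H}^{-i}(G;\St\otimes Y\otimes X)
\end{equation*}
is nonzero for some good module $Y$.
\end{defn}

The level depends only on the quasi-isomorphism class of $X$, and $\ell(X[i])=\ell(X)+i$. By Theorem \ref{sl2}, $\ell(\F)\geq 0$, and tensoring with a good module does not lower the level. For a short exact sequence $0\to X'\to X\to X''\to 0$, the long exact sequence gives
\begin{equation}\label{levelrules}
\begin{aligned}
\ell(X)&\geq\min\{\ell(X'),\ell(X'')\},\\
\ell(X')&\geq\min\{\ell(X),\ell(X'')-1\},\\
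\ell(X'')&\geq\min\{\ell(X),\ell(X')+1\}.
\end{aligned}
\end{equation}
The same holds for exact triangles.

\begin{lemma}\label{weights}
If $N$ is a finite-dimensional $G$-module with all weights at most $m$, then
\begin{equation*}
\ell(N\otimes X)\geq\ell(X)-\lfloor m/Q\rfloor .
\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof:]
First, $S^{p^j-1}\otimes L(m)$ is good whenever $m<p^{j+1}$. This is clear for $j=0$. Multiplication is an isomorphism $S^{p-1}\otimes(S^l)^{(1)}\cong S^{pl+p-1}$, so $S^{p-1}\otimes Y^{(1)}$ is good for every good $Y$. For $j\geq 1$, write $m=m_0+pm_1$ with $0\leq m_0<p$. Then
\begin{equation*}
S^{p^j-1}\otimes L(m)\cong S^{m_0}\otimes S^{p-1}\otimes\big(S^{p^{j-1}-1}\otimes L(m_1)\big)^{(1)},
\end{equation*}
which is good by induction on $j$.

Thus if $m<Q$, then $\St\otimes N$ is good. Since $\St$ is self-dual, it is a direct summand of $\St^{\otimes 3}$. So for good $Y$, the module $\St\otimes Y\otimes N$ is a summand of $\St\otimes Y'$, where $Y'=\St\otimes Y\otimes(\St\otimes N)$ is good. This proves the lemma for $m<Q$.

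For $m\geq Q$, use induction on $m$, for all $X$ at once. The dual of \eqref{CG} gives
\begin{equation*}
0\to\Delta^m\to\Delta^{Q-1}\otimes\Delta^{m-Q+1}\to\Delta^{Q-2}\otimes\Delta^{m-Q}\to 0 .
\end{equation*}
Apply the induction hypothesis to one factor at a time. Tensoring with the middle term lowers the level by at most $\lfloor m/Q\rfloor$, and tensoring with the last term lowers it by at most $\lfloor m/Q\rfloor-1$. The second inequality in \eqref{levelrules} gives the result for $\Delta^m$. The third then gives it for $L(m)$, and the first gives it for every $N$ by a composition series.
\end{proof}

The main estimate is proved by the kernel bundle method, familiar from the work of Green and Lazarsfeld on syzygies \cite{Laz}.

\begin{lemma}\label{Elevel}
For every $n\geq 0$, $\ell(E(n))\geq\gamma n-2$.
\end{lemma}
\begin{proof}[\bf Proof:]
Work with $G$-equivariant vector bundles on $\mathbb{P}^1=\operatorname{Proj}S$. Let $\mathcal{W}=S^r\otimes\cO(-r)$. Multiplication gives a surjection $\mathcal{W}\to\cO$. By \eqref{CG}, its kernel is
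\begin{equation*}
\mathcal{M}=S^{r-1}\otimes\cO(-q).
\end{equation*}
Let $\mathcal{E}_j=\mathcal{W}^{\otimes j}\otimes\cO(n)$ for $j\geq 0$, with differential the alternating sum of the maps which apply $\mathcal{W}\to\cO$ to one factor. The complex of global sections of $\mathcal{E}$ is $E(n)$.

Filter $\mathcal{E}$ by the subcomplexes spanned by tensors with at least $t$ factors in $\mathcal{M}$. The $t$th quotient is $\mathcal{M}^{\otimes t}\otimes\cO(n)$ tensored with a complex of vector spaces. That complex has as a basis the words in two letters $\mathsf{m}$ and $\mathsf{o}$ with exactly $t$ letters $\mathsf{m}$. Its differential is the signed sum of the deletions of a letter $\mathsf{o}$. It is exact, because putting an $\mathsf{o}$ at the front of a word is a contracting homotopy. The filtration is finite in each degree, so $\mathcal{E}$ and all the subcomplexes in the filtration are exact.

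Let $J=\lfloor n/r\rfloor$, and let $\mathcal{Z}$ be the sheaf of cycles in $\mathcal{E}_J$. By the exactness just proved, $\mathcal{Z}$ has a filtration whose quotients are the cycles of the quotient complexes. These are direct sums of copies of
\begin{equation}\label{pieces}
(S^{r-1})^{\otimes t}\otimes\cO(n-qt),\qquad 0\leq t\leq J .
\end{equation}
The sequence $0\to\mathcal{Z}\to\mathcal{E}_J\to\dots\to\mathcal{E}_0\to 0$ is exact, and $H^1(\mathcal{E}_j)=0$ for $j\leq J$. Hence
\begin{equation*}
E(n)\simeq R\Gamma(\mathcal{Z})[J]
\end{equation*}
in the derived category of $G$-modules.

If $w\geq-1$, then $R\Gamma(\cO(w))=S^w$ has level at least $0$. If $w\leq-2$, then $R\Gamma(\cO(w))=\Delta^{-w-2}[-1]$. In \eqref{pieces}, the twist $w=n-qt$ satisfies $-w\leq qJ-n\leq J$, and the other factor is a good module. So by Lemma \ref{weights}, $R\Gamma$ of each bundle in \eqref{pieces} has level at least $-1-J/Q$. Since $J>n/r-1$,
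\begin{equation*}
\ell(E(n))\geq J-1-\frac JQ\geq\gamma n-2,
\end{equation*}
as required.
\end{proof}

\section{The Vanishing Theorem}\label{sectvanishing}

The complex $E(n)$ was formed by taking coinvariants, which is not an exact operation. The next lemma takes the higher homology of the symmetric groups into account. For $n\geq r$, let
\begin{equation*}
T=\St\otimes V^{\otimes(n-p^s+1)}\quad\text{and}\quad P=\operatorname{Hom}_G(T,V^{\otimes n}).
\end{equation*}
The group $\Sy_n$ acts on $P$ through its action on $V^{\otimes n}$. Let $\mathcal{B}$ be a resolution of the trivial module by finitely generated free $\F\Sy_n$-modules.

\begin{lemma}\label{derived}
If $0\leq k<\gamma n-2$, then $H_k\big((\mathcal{B}\otimes O\otimes P)_{\Sy_n}\big)=0$.
\end{lemma}
\begin{proof}[\bf Proof:]
Consider the double complex of $G$-modules
\begin{equation*}
X_{j,i}=(\mathcal{B}_i\otimes O_j\otimes V^{\otimes n})_{\Sy_n}.
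\end{equation*}
Each term is a direct sum of copies of $V^{\otimes n}$. To make it bounded, let $i_0=k+n+2$, replace $X_{j,i_0}$ by its quotient by the image of $X_{j,i_0+1}$, and discard the terms with $i>i_0$. Let $X$ be the total complex.

\medskip\noindent\textbf{Step 1.} The group in the statement is $H_k(\operatorname{Hom}_G(T,X))$, and this equals $\mathbb{H}^{-k}(G;T\otimes X)$. Indeed, $T$ is self-dual. The terms of $T\otimes X$ in degrees below $i_0$ are good, so they have no higher cohomology. All terms of $X$ have weights at most $n$. So by Lemma \ref{weights}, the remaining terms of $T\otimes X$ have no cohomology above degree $n$. In the hypercohomology spectral sequence, they therefore contribute only in homological degrees at least $k+2$. It thus suffices to prove that
\begin{equation}\label{Xlevel}
\ell(X)\geq\gamma n-2 .
\end{equation}

\medskip\noindent\textbf{Step 2.} Filter $X$ by canonical truncations in the direction of $i$. The quotients are quasi-isomorphic to the complexes $\mathcal{H}_{\bullet,i}[i]$ for $i\leq i_0$, where
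\begin{equation*}
\mathcal{H}_{j,i}=H_i(\Sy_n;O_j\otimes V^{\otimes n}).
\end{equation*}
The stabilizer of a basis element of $O_j$ is $\Sy_r^j\times\Sy_{n-rj}$. By Shapiro's lemma and the K\"unneth formula, $\mathcal{H}_{j,i}$ is the part of homological degree $i$ in
\begin{equation*}
A_r^{\otimes j}\otimes A_{n-rj}.
\end{equation*}
The differential is the signed sum of the maps which multiply one of the first $j$ factors into the last.

Write $A_r=S^r\oplus A_r^+$, where $A_r^+$ is the part of positive homological degree. Let $\Theta_0=\F$, and let $\Theta_u=A_r^+\otimes A_r^{\otimes(u-1)}$ for $u\geq 1$. Splitting at the first factor $A_r^+$ gives
\begin{equation*}
A_r^{\otimes j}=\bigoplus_{u=0}^j(S^r)^{\otimes(j-u)}\otimes\Theta_u .
\end{equation*}
Removing one of the initial factors $S^r$ preserves $u$, while removing a factor of $\Theta_u$ lowers it. So $u$ defines a filtration by subcomplexes. In its quotients, the differential only multiplies an initial factor $S^r$ into $A$. These quotients can therefore be filtered further using Lemma \ref{Afree}.

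The outcome is a finite filtration of $\mathcal{H}_{\bullet,i}[i]$ with quotients
\begin{equation}\label{finalpieces}
E(n-ru-m)\otimes(\Theta_u\otimes N_m)_i\,[u+i],
\end{equation}
where the subscript $i$ denotes the part of homological degree $i$, regarded as a module.

\medskip\noindent\textbf{Step 3.} Apply Lemma \ref{weights} to one tensor factor at a time. Each factor of $\Theta_u$ has weights at most $r<Q$, so it does not lower the level. The factor $N_m$ lowers the level by at most $m/Q$. By Lemma \ref{Afree}, the complex \eqref{finalpieces} is zero unless $i\geq m/2$. So by Lemma \ref{Elevel}, its level is at least
\begin{equation*}
\gamma(n-ru-m)-2+u+\left(\frac12-\frac1Q\right)m .
\end{equation*}
Now $\gamma r<1$. Also, since $r\geq 3$ and $Q\geq 5$,
\begin{equation*}
\gamma\leq\frac13\left(1-\frac1Q\right)\leq\frac12-\frac1Q .
\end{equation*}
Hence every complex \eqref{finalpieces} has level at least $\gamma n-2$. By \eqref{levelrules}, this proves \eqref{Xlevel}.
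\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{vanishing}:]
Let $n=qk+r-1$. By the second inequality in \eqref{twoineqs},
\begin{equation*}
\gamma q\geq\frac{(r+1)^2}{r(r+2)}=1+\frac1{r(r+2)} .
\end{equation*}
Since $k\geq 2r(r+2)$, it follows that $\gamma n>\gamma qk\geq k+2$. Thus Lemma \ref{derived} applies.

By Lemma \ref{generators}, $C$ has no homology below degree $k$. Therefore
\begin{equation*}
H_k\big((\mathcal{B}\otimes C\otimes P)_{\Sy_n}\big)=(H_k(C)\otimes P)_{\Sy_n},
\end{equation*}
and this group is spanned by the classes of cycles $b\otimes z\otimes f$, where $b\in\mathcal{B}_0$, $f\in P$ and $z$ is a cycle of $C_k$. Every such $z$ lifts to a cycle of $O_k$, since $O\to C$ has a section. So the group is a quotient of the one in Lemma \ref{derived}, and hence
\begin{equation}\label{zero}
(H_k(C)\otimes P)_{\Sy_n}=0 .
\end{equation}

Suppose that $H_k(C)\neq 0$, and let $U$ be a simple quotient of it. Regard $U$ as a right module by $v\sigma=\sigma^{-1}v$. The element $\alpha$ is unchanged by inversion. So by Lemma \ref{tworow} and Theorem \ref{schurweyl}, $U$ is a right module over $\mathcal{A}=\operatorname{End}_G(V^{\otimes n})$.

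By Theorems \ref{sl2} and \ref{schurweyl}, the projection of $V^{\otimes(p^s-1)}$ onto its summand $\St$ is given by an element $\sum c_\sigma\sigma$ of $\F\Sy_{p^s-1}$. It fixes the highest weight vector, so $\sum c_\sigma=1$. Its image $\varepsilon\in\mathcal{A}$ is an idempotent with $\varepsilon V^{\otimes n}\cong T$. Thus $P\cong\mathcal{A}\varepsilon$, and
\begin{equation*}
(U\otimes P)_{\Sy_n}\cong U\otimes_{\mathcal{A}}\mathcal{A}\varepsilon\cong U\varepsilon .
\end{equation*}
By Lemma \ref{tworow}, $U$ has a nonzero vector $v$ fixed by $\Sy_{r-1}$. By the first inequality in \eqref{twoineqs}, $v$ is fixed by $\Sy_{p^s-1}$, so $v\varepsilon=v$. Hence $U\varepsilon\neq 0$, contradicting \eqref{zero}. Therefore $H_k(C)=0$, as required.
\end{proof}

\section{Open Questions}\label{questions}

When $r+1$ is not a prime power, Theorem \ref{main} improves the bound \eqref{nu} by one, for one residue class of $n$ modulo $r+1$. This is enough to refute the conjecture, but it does not locate the first nonzero homology group. The restriction comes from Section \ref{sectrelations}, where the $r-1$ unused points are what make the reduction to $SL_2$ possible. The estimate in Lemma \ref{derived} holds with room to spare that is linear in $n$.

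\begin{quest}
Suppose that $r+1$ is not a prime power. Does the connectivity of $M^r_n$ exceed $n/(r+1)$ by an amount linear in $n$? What is its rate of growth for $r=5$?
\end{quest}

The threshold $2r(r+2)$ was not optimized. In characteristic zero or greater than $r+1$, the results of \cite{BCR} give the conclusion of Theorem \ref{vanishing} for all $k\geq r$.

\begin{quest}
What is the smallest $n>5$ for which the bound \eqref{nu} is not sharp when $r=5$?
\end{quest}

Finally, for graphs, Bouc \cite{Bouc} showed that $\tilde H_{k-1}(M^2_{3k+1};\Z)\cong\Z/3$ for $k\geq 2$. For other prime powers $r+1$, Lemma \ref{tworow} restricts the simple quotients of the corresponding group but does not identify it.

\begin{quest}
If $r+1$ is a power of $p$ and $k$ is large, what is the finite $p$-group $\tilde H_{k-1}(M^r_{qk+r-1};\Z)$ as an $\Sy_n$-module? Does it have exponent $p$?
\end{quest}

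\end{document}
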